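# A short proof of the representation formula for triangular hyperbolic systems with variable multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto, Jäh and Ruzhansky represent the solutions of upper-triangular hyperbolic systems by integrated Fourier integral operators, modulo smoothing operators of any order. We deduce their theorem from the scalar Lax parametrix, using one conjugation and Cauchy's formula. Their condition on the multiplicities is not needed. We then show separately, by estimating a single time integral, that a finite-type condition makes the expansion finite.

## 1. Results

Write $S^\mu$ for the symbol class $S^\mu_{1,0}$ on $\mathbb R^n$, with estimates uniform in $x$, and $\Psi^\mu$ for the corresponding operators. Put $D_t=-i\partial_t$ and $X^s=C([0,T],H^s)$. An operator *gains $\kappa$* if it is bounded from Sobolev index $s$ to index $s+\kappa$ for every $s$.

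Consider
$$D_tu=Au+B(t)u+f,\qquad u(0)=u^0. \tag{1}$$
Here $A=(a_{jl})$ is an upper-triangular $m\times m$ matrix over $\Psi^1$ with real diagonal symbols $\lambda_j$. The entries $b_{jl}$ of $B$ lie in $C([0,T],\Psi^0)$. With $H_p=\{p,\cdot\}$, the hypotheses of [2] are:

**(H1)** $b_{jl}\in C([0,T],\Psi^{l-j})$ for $j>l$.

**(H2)** There is $M\ge1$ such that, at each point where $\lambda_j=\lambda_l$, either $\lambda_j\equiv\lambda_l$ nearby, or $H_{\lambda_j}^\nu\lambda_l\ne0$ for some $1\le\nu\le M$.

The main theorem of that paper [2, Theorem 1.3] draws two conclusions.

**(i)** If $u^0_j\in H^{s+j-1}$ and $f_j\in X^{s+j-1}$, then (1) has a unique solution with $u_j\in X^{s+j-1}$.

**(ii)** For every $N$,
$$u_j=\sum_{l=1}^m(\mathcal H_{jl}+R_{jl})u^0_l+(\mathcal K_{jl}+S_{jl})f_l, \tag{2}$$
where $\mathcal H_{jl},\mathcal K_{jl}$ are integrated Fourier integral operators of order $l-j$. They gain $j-l$, while $R_{jl},S_{jl}$ gain $N+j-l$. All four take values in functions continuous in $t$.

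A Fourier integral operator (FIO) of order $\mu$ is
$$I(\varphi,a)w(x)=(2\pi)^{-n}\int e^{i\varphi(x,\xi)}a(x,\xi)\widehat w(\xi)\,d\xi,\qquad a\in S^\mu,$$
and an integrated FIO is a parameter integral of these. The operators $\mathcal H,\mathcal K$ built in [2] carry several parameter integrals. They are constructed on short time intervals and then composed. We do the same, since caustics make this necessary even for a scalar equation.

**Theorem 1.** *Statements (i) and (ii) hold under (H1) alone, even if $A$ depends continuously on $t$. More precisely,*
$$u(t)=\mathcal U(t,0)u^0+i\int_0^t\mathcal U(t,r)f(r)\,dr,$$
*and there is $T_0>0$ such that, for every $N$ and $0\le t-r\le T_0$,*
$$\mathcal U_{jl}(t,r)=\int_0^1 I(\varphi_{t,r,\omega},a_{t,r,\omega})\,d\omega+\mathcal R_{jl}(t,r). \tag{3}$$
*The phases generate broken Hamiltonian flows of the roots. The functions $\varphi-x\cdot\xi$ are bounded in $S^1$ and the amplitudes are bounded in $S^{l-j}$. Both are pointwise continuous in $(t,r)$ and, off a countable set, in $\omega$. The remainder gains $N+j-l$ uniformly and is strongly continuous.*

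The proof in [2] aims at a little more than the statement records: it obtains $\mathcal H,\mathcal K$ by truncating Neumann series. We prove this finite form too.

**Theorem 2.** *Let $A$ be independent of $t$. Assume (H1) and one of the following.*

*(a) (Uniform form of (H2), for consecutive roots only.) For each $j<m$, either $\lambda_j-\lambda_{j+1}\in S^0$, or, uniformly in $x$,*
$$\sum_{\nu=0}^M\big|H_{\lambda_j}^\nu(\lambda_j-\lambda_{j+1})\big|\gtrsim|\xi|\quad\text{for large }|\xi|. \tag{4}$$

*(b) The roots are homogeneous of degree one for $|\xi|\ge1$ and satisfy (H2) there.*

*Then $\mathcal H_{jl},\mathcal K_{jl}$ in (2) can be taken to be finite sums of finite compositions of pseudodifferential operators and solution operators of systems with scalar real principal symbol. In case (b) the gain of the remainders is local in $x$.*

These solution operators are the classical FIOs and once-integrated FIOs, denoted $G_j^0$ and $G_j$ in [2] in the scalar case. The remark at the end of Section 4 shows that a global truncation needs more than the pointwise condition (H2).

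### Previous proofs and what is new

Statement (i) was proved in [1] by eliminating the unknowns one at a time, which produces $m-1$ nested operator inverses. The proof of (ii) in [2] follows this elimination and then invokes the smoothing theorem of Kamotski and Ruzhansky [3, Theorem 2.1], which extends work of Rozenblum [4]. That theorem analyses oscillatory integrals in arbitrarily many time variables. It is a local result for classical symbols depending smoothly on time. Ruzhansky and Sabitbek [5] have recently extended this approach to time-dependent roots of finite type.

For a diagonal principal part there is an older route. Kumano-go, Taniguchi and Tozaki [6, 7] expand the propagator in a convergent series of integrated FIOs. This rests on a calculus for products of arbitrarily many FIOs, to which the paper [8] is also devoted.

We use none of these results. The simplifications are as follows.

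1. Conjugation by weights of Douglis–Nirenberg type replaces the whole elimination.
2. Cauchy's formula writes each integrand of the Picard series as an average of *scalar* propagators with a common phase. This replaces both the smoothing theorem and the multi-product calculus in the proof of Theorem 1.
3. For Theorem 2, one time integral already gains a fraction of a derivative. By triangularity, this gain is needed only for time-independent entries. Thus continuity of $B$ suffices, and only consecutive roots matter.

The split near and away from the crossings in Section 4, and the use of a sublevel estimate there, are ideas from [3].

## 2. Classical tools

We use the standard pseudodifferential calculus [9, §18.1] and three classical facts. Below, $p(\tau)\in S^1$ is real and scalar, and $q(\tau)\in S^0$ may be matrix-valued. Both are piecewise continuous in $\tau$. We identify symbols with their operators.

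**Energy estimate** [9, §23.1]. The equation $D_\tau w=(p+q)w+g$ is well posed in every $H^s$ and is solved by Duhamel's formula. Its propagator is strongly continuous and satisfies $\|E(t,r)\|_{H^s\to H^s}\le e^{K_s|t-r|}$. The constant depends only on bounds for $p(\tau)$ and $q(\tau)$.

**Calculus of one FIO** [10, Chapter 10]. Call a real phase *regular* if $\varphi-x\cdot\xi\in S^1$ and its seminorms involving at most two derivatives are below a small fixed constant. For such $\varphi$ and $a\in S^\mu$, the operator $I(\varphi,a)$ gains $-\mu$. If $c\in S^\nu$, then $c\,I(\varphi,a)=I(\varphi,b)$, where $b=e^{-i\varphi}c(x,D)(e^{i\varphi}a)$ satisfies
$$b\equiv ca-i\,c_\xi\cdot a_x-\tfrac i2\operatorname{tr}(c_{\xi\xi}\varphi_{xx})a\pmod{S^{\mu+\nu-2}}. \tag{5}$$
Here $c$ and its derivatives are evaluated at $(x,\varphi_x)$. All bounds are uniform on bounded families.

A bounded family $(\varphi,a)$ that is pointwise continuous in a parameter gives a strongly continuous family of operators. Indeed, if $\widehat w\in C_c^\infty$, then $I(\varphi,a)w$ is pointwise continuous and stays in a bounded, hence relatively compact, subset of Schwartz space. The general case follows by density.

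**Lax parametrix** [11; 10, Chapter 10]. *Fix bounded sets in $S^1$ and $S^0$. There is $\delta>0$ with the following property. If $p,q$ take values in these sets on $[0,2\delta]$, then for every $N$*
$$E(2\delta,0)=I(\varphi,a)+R.$$
*The phase is regular, depends only on $p$, and generates its bicharacteristic flow. Uniformly in $p$ and $q$, the function $\varphi-x\cdot\xi$ is bounded in $S^1$, $a$ is bounded in $S^0$, and $R$ gains $N$. Almost everywhere convergence of $(p(\tau),q(\tau))$ in $S^1\times S^0$ implies pointwise convergence of $(\varphi,a)$.*

Shorter intervals are included by extending $p$ and $q$ by zero. The number of jumps does not matter, because the construction never differentiates $p$ or $q$ in time. The Appendix recalls it so that this can be checked.

## 3. Proof of Theorem 1

### Step 1. Conjugation

Let $W=\operatorname{diag}(\langle D\rangle^{j-1})$ and $\Lambda=\operatorname{diag}(\lambda_j)$. Put $v=Wu$, $v^0=Wu^0$ and $g=Wf$. Then
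$$D_tv=\Lambda v+C(t)v+g,\qquad C=W(A+B)W^{-1}-\Lambda. \tag{6}$$

Every entry $c_{jl}$ of $C$ lies in $C([0,T],\Psi^0)$. Above the diagonal its order is at most $1+j-l\le0$. Below the diagonal its order is at most $0$ by (H1). On the diagonal, conjugation changes $\lambda_j$ by $[\langle D\rangle^{j-1},\lambda_j]\langle D\rangle^{1-j}$, which has order $0$.

### Step 2. The Picard series

Let $E=\operatorname{diag}(E_j)$ be the propagator of $D_t-\Lambda$, and put
$$\mathcal Gg(t)=i\int_0^tE(t,r)g(r)\,dr.$$
The Cauchy problem for (6) is equivalent to $v=E(\cdot,0)v^0+\mathcal Gg+\mathcal GCv$. On $X^s$ we have $\|(\mathcal GC)^k\|\le K^k/k!$ for some $K=K(s,T)$. So $1-\mathcal GC$ is invertible, which proves (i).

Summing the Neumann series gives $v(t)=U(t,0)v^0+i\int_0^tU(t,r)g(r)\,dr$, where
$$U_{jl}(t,r)=\sum_{k\ge0}\ \sum_J\ \int_{r\le t_1\le\dots\le t_k\le t}\Pi_J\,dt_1\cdots dt_k. \tag{7}$$
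Here $J=(j_0,\dots,j_k)$ runs over the at most $m^k$ words with $j_0=l$ and $j_k=j$, and
$$\Pi_J=E_{j_k}(t,t_k)\,(ic_k)\,E_{j_{k-1}}(t_k,t_{k-1})\cdots(ic_1)\,E_{j_0}(t_1,r),\qquad c_\nu=c_{j_\nu j_{\nu-1}}(t_\nu).$$

### Step 3. Each product is an average of scalar propagators

Take $\delta$ from the Lax parametrix for the bounded sets $\{0\}\cup\{\lambda_j(t)\}$ and $\{zc_{jl}(t):|z|\le1\}$. Let $t-r\le\delta$ and $k\ge1$.

For a bounded operator $c$, Cauchy's formula gives
$$ic=\frac k\delta\int_{\mathbb T}\bar z\,e^{i(\delta/k)zc}\,dz,$$
where $dz$ is normalised arc length on the unit circle. Apply this to each $c_\nu$:
$$\Pi_J=\Big(\frac k\delta\Big)^k\int_{\mathbb T^k}\bar z_1\cdots\bar z_k\,\Big[E_{j_k}(t,t_k)\,e^{i(\delta/k)z_kc_k}\cdots e^{i(\delta/k)z_1c_1}\,E_{j_0}(t_1,r)\Big]\,dz .$$

The bracket is the propagator of **one scalar equation** $D_\tau w=(p+q)w$. First run $(p,q)=(\lambda_{j_0},0)$ through the interval $[r,t_1]$. Then run $(0,z_1c_1)$ for time $\delta/k$. Then run $(\lambda_{j_1},0)$ through $[t_1,t_2]$, and so on. The total time is $t-r+\delta\le2\delta$, so the Lax parametrix applies.

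Since $p$ does not depend on $z$, neither does the phase. We may therefore average the amplitudes and the remainders over $z$. This gives
$$\Pi_J=(k/\delta)^k\big(I(\varphi_J,a_J)+R_J\big). \tag{8}$$
Uniformly in $k$, $J$ and the times, $\varphi_J-x\cdot\xi$ is bounded in $S^1$, $a_J$ is bounded in $S^0$, and $R_J$ gains $N$. Formula (8) also holds for $k=0$, with prefactor $1$.

The phases and amplitudes are continuous in the times. By subtraction and density, $R_J$ is strongly continuous from $H^s$ to $H^{s+N}$.

### Step 4. Summation

Put $T_0=\delta/(2em)$ and let $t-r\le T_0$. The simplex in (7) has volume $(t-r)^k/k!$, and
$$m^k\,\frac{(t-r)^k}{k!}\Big(\frac k\delta\Big)^k\le\Big(\frac{em(t-r)}\delta\Big)^k\le2^{-k}. \tag{9}$$
Hence the remainders in (7)–(8) sum to a strongly continuous family that gains $N$. The amplitudes are absolutely integrable and summable in every seminorm of $S^0$.

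It remains to relabel the parameters. Assign to the words $J$ consecutive disjoint intervals $\Omega_J\subset[0,1]$ of length $\frac12(2m)^{-k}$. Map $\Omega_J$ continuously onto the simplex, preserving normalised measure. For instance, use Hilbert's curve in $[0,1]^k$, sort the coordinates and rescale to $[r,t]$.

For $\omega\in\Omega_J$, take the phase $\varphi_J$ and the amplitude
$$\frac1{|\Omega_J|}\frac{(t-r)^k}{k!}\Big(\frac k\delta\Big)^ka_J$$
at the corresponding times. By (9), the factor in front of $a_J$ is at most $2$. For all other $\omega$, take $\varphi=x\cdot\xi$ and $a=0$. This writes $U_{jl}$ in the form (3), with order $0$ and a remainder that gains $N$.

Finally, $\mathcal U_{jl}=\langle D\rangle^{1-j}U_{jl}\langle D\rangle^{l-1}$. The right factor multiplies each amplitude by $\langle\xi\rangle^{l-1}$, and the left factor is absorbed by (5). This proves (3).

Write (3) as a matrix identity $\mathcal U=\mathcal F+\mathcal R$. For general $T$, divide $[r,t]$ into $\lceil T/T_0\rceil$ equal parts. By uniqueness, $\mathcal U(t,r)$ is the product of the propagators over these parts. Let $\mathcal F(t,r)$ be the product of the corresponding matrices $\mathcal F$. The orders in its $(j,l)$ entry add up to $l-j$. Every other term contains a factor $\mathcal R$, so its $(j,l)$ entry gains $N+j-l$.

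Now (2) holds with
$$\mathcal H_{jl}(t)=\mathcal F_{jl}(t,0),\qquad \mathcal K_{jl}f_l(t)=i\int_0^t\mathcal F_{jl}(t,r)f_l(r)\,dr,$$
and with $R_{jl},S_{jl}$ defined in the same way from $\mathcal U-\mathcal F$. The mapping properties follow from the uniform bounds and strong continuity. ∎

This completes the proof of the main theorem of [2].

## 4. The finite form

This section uses only Steps 1 and 2 above. Replace each $\lambda_j(x,D)$ in $\Lambda$ by its symmetric part $P_j$. This changes only the diagonal of $C$, by operators of order $0$. The groups $e^{itP_j}$ are unitary on $L^2$.

We need two more standard inequalities.

* *Sharp Gårding inequality* [9, Theorem 18.1.14]. If $0\le a\in S^0$, then $\operatorname{Re}\langle a(x,D)w,w\rangle\ge-K\|w\|_{-1/2}^2$, with $K$ bounded by a fixed seminorm of $a$.
* *Sublevel estimate* [12, §2]. If $F$ is real, $\nu\ge1$ and $|F^{(\nu)}|\ge1$ on an interval, then the set $\{|F|\le\eta\}$ in that interval has measure at most $K_\nu\eta^{1/\nu}$.

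**Lemma 3.** *Suppose (4) holds for some $j$. Put $P=P_j$, $Q=P_{j+1}$ and $\psi=1$. There is $\varepsilon=\varepsilon(n,M)\in(0,1)$ such that, for every $c\in\Psi^0$,*
$$V(t)=\int_0^te^{i(t-\tau)P}\,\psi c\,e^{i\tau Q}\,d\tau$$
*gains $\varepsilon$, uniformly for $t\in[0,T]$. If (4) holds only locally uniformly in $x$, the same is true for every $\psi\in C_c^\infty(\mathbb R^n)$.*

*Proof.* For $0<\rho\le1$ set
$$d=\frac{\lambda_j-\lambda_{j+1}}{\langle\xi\rangle},\qquad h=\frac{\psi}{d+i\rho},\qquad \Gamma=\operatorname{Op}\big(h\langle\xi\rangle^{-1}\big)\,c,\qquad \chi=\operatorname{Op}(i\rho h).$$
Each $S^0$ seminorm of $h$ is bounded by a power of $1/\rho$. We use only finitely many seminorms, so all error constants below are $O(\rho^{-K})$, with $K$ depending only on $n$.

Since $\psi=dh+i\rho h$, comparing principal symbols gives
$$\psi c\equiv(P\Gamma-\Gamma Q)+\chi c\pmod{\Psi^{-1}}.$$
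The first term integrates exactly: it contributes $i(\Gamma e^{itQ}-e^{itP}\Gamma)$ to $V$, and $\Gamma\in\Psi^{-1}$. Apply Cauchy–Schwarz to the contribution of $\chi c$. We obtain
$$\|V^*w\|_0^2\lesssim\langle Yw,w\rangle+\rho^{-K}\|w\|_{-1}^2,\qquad Y=\int_0^Te^{i\sigma P}\chi\chi^*e^{-i\sigma P}\,d\sigma. \tag{10}$$

Let $\Phi_\sigma$ be the flow of $H_{\lambda_j}$. For $b\in S^0$, Egorov's theorem says that $e^{i\sigma P}\operatorname{Op}(b)e^{-i\sigma P}-\operatorname{Op}(b\circ\Phi_\sigma)$ gains $1$. To check this, differentiate $e^{i(\sigma-\tau)P}\operatorname{Op}(b\circ\Phi_\tau)e^{-i(\sigma-\tau)P}$ in $\tau$: the terms of order $0$ cancel. So, up to an error of norm $O(\rho^{-K})$ from $H^{-1/2}$ to $H^{1/2}$, the operator $Y$ has symbol
$$y=\int_0^T\frac{\rho^2|\psi|^2}{d^2+\rho^2}\circ\Phi_\sigma\,d\sigma .$$

Fix a trajectory with $|\xi|$ large that passes over $\operatorname{supp}\psi$. In the local case all these trajectories stay over one compact set, because their speed in $x$ is bounded. Put $F(\sigma)=d\circ\Phi_\sigma$. Each derivative $F^{(\nu)}=(H_{\lambda_j}^\nu d)\circ\Phi_\sigma$ is bounded. By (4) and Leibniz's rule, $\max_{0\le\nu\le M}|F^{(\nu)}|\gtrsim1$.

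Thus $[0,T]$ splits into a bounded number of intervals, on each of which one of these derivatives is bounded away from zero. By the sublevel estimate, the set $\{|F|\le\rho^{1/2}\}$ has measure $O(\rho^{1/(2M)})$. Off this set the integrand is $O(\rho)$. Hence $y\lesssim\rho^{1/(2M)}$ for large $|\xi|$.

Bounded frequencies contribute only to the error. So (10) and the sharp Gårding inequality give
$$\|V^*w\|_0^2\lesssim\rho^{1/(2M)}\|w\|_0^2+\rho^{-K}\|w\|_{-1/2}^2 .$$
For $w$ with frequencies $\langle\xi\rangle\sim2^k$, choose $\rho$ so that $\rho^{K+1/(2M)}=2^{-k}$. Then $\|V^*w\|_0\lesssim2^{-3\varepsilon k}\|w\|_0$, where $6\varepsilon=1/(2MK+1)$.

Summing over $k$ and taking adjoints shows that $V:L^2\to H^{2\varepsilon}$ is bounded. Also $V$ is bounded on $H^{2s}$. Interpolation gives $V:H^s\to H^{s+\varepsilon}$. ∎

**Proof of Theorem 2(a).** Divide $1,\dots,m$ into blocks of consecutive indices, cutting between $j$ and $j+1$ whenever $\lambda_j-\lambda_{j+1}\notin S^0$. Write $C=C_0+C_-+C_+$ for the block diagonal, strictly lower and strictly upper parts.

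By Step 1, modulo $C([0,T],\Psi^{-1})$, the only nonzero entries of $C_+$ are
$$\langle D\rangle^{j-1}a_{j,j+1}\langle D\rangle^{-j}$$
at the cuts. These are independent of time. By Fubini's theorem, each contributes to $\mathcal GC_+\mathcal G$ an operator $g\mapsto-\int_0^tV(t-r)g(r)\,dr$, with $V$ as in Lemma 3. Hence $\mathcal GC_+\mathcal G$ gains $\varepsilon$. Continuity in $t$ follows by density.

Let $\mathcal E_0$ and $\mathcal G_0$ be the solution operators of $D_t-\Lambda-C_0$ for initial data and sources. Each block of this system has a scalar principal symbol. Put $C'=C_0+C_-$. Since $\mathcal G_0C_-$ is strictly lower triangular, the solution operators of $D_t-\Lambda-C'$ are the finite sums
$$\mathcal E_1=\sum_{k<m}(\mathcal G_0C_-)^k\mathcal E_0,\qquad\mathcal G_1=\sum_{k<m}(\mathcal G_0C_-)^k\mathcal G_0 .$$

Duhamel's formula gives $\mathcal G_1=(1+\mathcal G_1C')\mathcal G=\mathcal G(1+C'\mathcal G_1)$. Therefore
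$$\mathcal G_1C_+\mathcal G_1=(1+\mathcal G_1C')\,(\mathcal GC_+\mathcal G)\,(1+C'\mathcal G_1)$$
also gains $\varepsilon$. Iterating $v=\mathcal E_1v^0+\mathcal G_1g+\mathcal G_1C_+v$ yields
$$v=\sum_{k<2L}(\mathcal G_1C_+)^k(\mathcal E_1v^0+\mathcal G_1g)+(\mathcal G_1C_+)^{2L}v. \tag{11}$$
Choose $L\ge N/\varepsilon$. By Step 2, the last term gains $N$ as an operator on $(v^0,g)$. Conjugating back by $W$ gives (2). ∎

**Proof of Theorem 2(b).** The set of points in $\{|\xi|>1\}$ near which $\lambda_j\equiv\lambda_{j+1}$ is open. By (H2) it is also closed, since all the brackets vanish at a limit point. If $n\ge2$, it is therefore everything or empty. In the first case $\lambda_j-\lambda_{j+1}\in S^0$. In the second, homogeneity and compactness give (4) locally uniformly in $x$.

Multiply the last term of (11) by a cutoff in $C_c^\infty$. For a regular phase, the kernel of $I(\varphi,a)$ is smooth and rapidly decreasing at large distance from the diagonal, by integration by parts in $\xi$. Working from left to right, we may therefore insert a sufficiently large cutoff $\psi$ before each $C_+$, with an error that gains $N$. The local part of Lemma 3 now applies, and $\varepsilon$ does not depend on the cutoffs.

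If $n=1$, take a smooth $\theta(\xi)$ equal to $1$ for $\xi\ge1$ and to $0$ for $\xi\le-1$. Then $\theta(D)$ commutes with (6) modulo $\Psi^{-\infty}$. Up to a smoothing term, $\theta(D)v$ solves the system whose roots are $\lambda_j(x,|\xi|)$ for $|\xi|\ge1$. These roots satisfy the dichotomy above, so the same proof applies. Treat $(1-\theta(D))v$ symmetrically. ∎

**Remark.** Pointwise (H2) does not justify a global truncation. Take $n=1$, $m=2$ and
$$\lambda_1=0,\qquad\lambda_2=e^{-x^2}\langle\xi\rangle,\qquad a_{12}=\langle D\rangle,\qquad b_{21}=\langle D\rangle^{-1},$$
with the other entries of $B$ zero. The roots never meet, so (H2) holds.

The series truncated in [2] is $\sum_k(G_1a_{12}G_2b_{21})^k$, where $G_j$ is the Duhamel operator of $D_t-\lambda_j$. Under translation to $x=\infty$, its $k$th term converges strongly to $(i\int_0^t)^{2k}$, which gains nothing. Sobolev norms are translation invariant, so no term has a positive global gain. Theorem 1 nevertheless covers this example.

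## Appendix. Uniformity in the Lax parametrix

All bounds below depend only on the two fixed bounded sets of symbols, on $N$, and on the seminorm or Sobolev index considered.

*Phase.* Solve
$$\dot Z=-p_\xi(\tau,Z,\Xi),\qquad\dot\Xi=p_x(\tau,Z,\Xi),\qquad(Z,\Xi)(0)=(y,\xi).$$
Apply Gronwall's inequality to these equations and to their $(y,\xi)$-derivatives. On bounded time intervals it gives $\langle\Xi\rangle\sim\langle\xi\rangle$, with $Z-y=O(\tau)$ in $S^0$ and $\Xi-\xi=O(\tau)$ in $S^1$.

For $\tau\le2\delta$ with $\delta$ small, $y\mapsto Z$ thus has an inverse $y(\tau,x,\xi)$, and $y-x=O(\tau)$ in $S^0$. The method of characteristics gives a solution of
$$\varphi_\tau=p(\tau,x,\varphi_x),\qquad\varphi(0)=x\cdot\xi,$$
with $\varphi_x=\Xi(\tau,y(\tau,x,\xi),\xi)$. Integrating this equation shows that $\varphi-x\cdot\xi=O(\tau)$ in $S^1$. So $\varphi$ is regular for small $\delta$.

*Amplitude.* By (5),
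$$(D_\tau-p-q)I(\varphi,a)=-iI(\varphi,\mathcal La-\mathcal Ma),$$
where
$$\mathcal L=\partial_\tau-p_\xi\cdot\partial_x-\tfrac12\operatorname{tr}(p_{\xi\xi}\varphi_{xx})-iq$$
has its coefficients evaluated at $(x,\varphi_x)$, and $\mathcal M(\tau):S^\mu\to S^{\mu-1}$ is uniformly bounded.

Along $x=Z(\tau,y,\xi)$, the operator $\mathcal L$ is $d/d\tau$ plus a coefficient bounded in $S^0$. Solve the ordinary differential equations
$$\mathcal La_0=0,\quad a_0(0)=1;\qquad\mathcal La_\nu=\mathcal Ma_{\nu-1},\quad a_\nu(0)=0.$$
By Gronwall's inequality, $a_\nu$ is bounded in $S^{-\nu}$.

*Remainder.* For $a=a_0+\dots+a_N$, Duhamel's formula gives
$$E(2\delta,0)-I(\varphi,a)\big|_{\tau=2\delta}=\int_0^{2\delta}E(2\delta,\tau)\,I(\varphi,\mathcal Ma_N)(\tau)\,d\tau .$$
The right side gains $N$ uniformly. The continuity assertion follows from continuous dependence for these ordinary differential equations and dominated convergence. ∎
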